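# Kohn's superlogarithmic estimate without weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kohn's superlogarithmic estimate on pseudoconvex CR manifolds, in its full generality. The weighted microlocal estimates of the original proof are replaced by one integration by parts against $\arctan(f/a)$. A supplement gives a short proof that the estimate implies hypoellipticity of $\Box_b$.

## 1. Introduction

### The theorem

We use the setting of Kohn [K02]. Let $M$ be a smooth CR manifold of hypersurface type and dimension $2n-1$, not necessarily embeddable. Near $x_0\in M$ choose an orthonormal frame $L_1,\dots,L_{n-1}$ of $T^{1,0}$, with dual frame $\omega_j$. Choose coordinates $(z,y)\in\mathbb C^{n-1}\times\mathbb R$ centred at $x_0$ such that $L_j=\partial_{z_j}$ at $x_0$. With $T=-i\partial_y$,
$$[L_i,\bar L_j]=c_{ij}T \quad\text{modulo the } L_k \text{ and } \bar L_k .$$
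Pseudoconvexity means that $(c_{ij})\ge0$, for a suitable orientation of $y$. A *$q$-form* is a $(0,q)$-form $\sum u_I\bar\omega_I$, and $Q_b(u)=\|\bar\partial_bu\|^2+\|\bar\partial_b^*u\|^2$.

Let $\xi=(\xi',\tau)$ be dual to $(z,y)$. A function of $\xi$ and its Fourier multiplier are denoted by the same letter. Put
$$\Lambda=(1+|\xi|^2)^{1/2},\qquad \ell=\log\Lambda,\qquad \|u\|_s=\|\Lambda^su\|.$$
The symbol $\Psi^+$ is smooth, with values in $[0,1]$. For $|\xi|\ge1$ it is homogeneous of degree $0$, equals $1$ where $\tau\ge\frac34|\xi'|$, and vanishes where $\tau\le\frac12|\xi'|$. Put $\Psi^-(\xi)=\Psi^+(-\xi)$ and $\Psi^0=1-\Psi^+-\Psi^-$.

A smooth germ $\rho$ is a *subelliptic multiplier*, written $\rho\in\mathcal I_q^\pm(x_0)$, if there are $\varepsilon>0$, a neighbourhood $U'$ of $x_0$, and $\zeta_0\in C_0^\infty(U')$ equal to $1$ near $x_0$, such that
$$\|\rho\zeta_0\Psi^\pm\varphi\|_\varepsilon^2\le C\big(Q_b(\zeta_0\Psi^\pm\varphi)+\|\Psi^\pm\varphi\|^2\big)\tag{1}$$
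for all $q$-forms $\varphi\in C_0^\infty(U')$.

Let $S\ni x_0$ be a submanifold and $d(x)$ the distance to $S$. The *holomorphic dimension* of $S$ at $x_0$ is $\mu=\dim_{\mathbb C}(T^{1,0}_{x_0}\cap\mathbb CT_{x_0}S)$.

The main theorem of [K02] is stated there as Theorems 1.2 and 1.3, and in precise form as Theorem 6.1 and Corollary 6.2.

**Theorem A (Kohn).** *Let $M$ be pseudoconvex, and let $\rho$ be a smooth germ at $x_0$ with*
$$\lim_{x\to S}d(x)\log|\rho(x)|=0.\tag{2}$$

*(a) Suppose $\mu\le q-1$ and $\rho\in\mathcal I_q^+(x_0)$. Then $x_0$ has a neighbourhood $U$ such that, for every $\zeta\in C_0^\infty(U)$ and $\delta>0$,*
$$\|(\log\Lambda)\zeta\Psi^+\varphi\|^2\le\delta\,Q_b(\zeta\Psi^+\varphi)+C_{\delta,\zeta}\|\Psi^+\varphi\|^2$$
*for all smooth $q$-forms $\varphi$ compactly supported in the chart.*

*(b) If $\mu\le n-q-2$ and $\rho\in\mathcal I_q^-(x_0)$, the same holds with $\Psi^-$.*

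*(c) Under the hypotheses of both (a) and (b), for every $\delta>0$ and all smooth $q$-forms $u$ supported in a fixed neighbourhood of $x_0$,*
$$\|(\log\Lambda)u\|^2\le\delta\,Q_b(u)+C_\delta\|u\|^2.\tag{3}$$

The case of $(p,q)$-forms follows componentwise.

### Earlier proofs

Kohn's proof has four stages:

1. a Gårding inequality with explicit dependence on a weight (Lemma 2.5);
2. microlocal estimates with weights $e^{s\lambda}$, involving the complex Hessian of $\lambda$ on $q$-forms (Lemmas 3.1–3.3);
3. a localization lemma for the tube $\{d<a\}$, using $s\sim a^{-2}$ and cutoffs at scale $a$ (Lemma 4.2);
4. a dyadic decomposition, with both that lemma and (1) applied to every piece.

Khanh and Zampieri [KZ10, KZ11] derive general gains of regularity from families of weights. Baracco, Khanh, Pinton and Zampieri [BKPZ] do so for embedded $M$ when $\mu=0$ and the Levi form is bounded below in terms of $d$; see also [BFP]. They use one weight for each dyadic frequency and a weighted Morrey–Kohn–Hörmander formula. To my knowledge, all previous proofs of Theorem A and of these variants rest on weighted estimates.

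### What is new

The new contribution is the proof, which is simpler in two ways.

- **There are no weights.** The weighted estimates and the localization lemma are replaced by the first-order identity (6). No Hessian and no $a$-dependent cutoff appears.
- **The hypotheses are used only once.** The logarithmic gain is first proved for arbitrary forms, without pseudoconvexity, microlocalization or (1) (Proposition 3). Pseudoconvexity and (1) enter at the end, in an estimate with no parameters.

No result of [K02] is assumed. The tools are integration by parts, Plancherel's theorem and Young's inequality.

I recall the integration by parts in (6) from Kohn's passage from a multiplier $f$ to the vector multiplier $\partial f$ [K79]; here it is applied to a bounded function of $f/a$. The tube width $\delta/\log|\xi|$, the unweighted basic estimate and the duality argument are as in [K02]. Superlogarithmic estimates for real operators go back to Morimoto [Mo] and Christ [Ch].

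## 2. Preliminaries

Constants $C$ are independent of the forms and of the parameters $a,t,\delta,\kappa$.

We extend $L_j$ to $\mathbb R^{2n-1}$ by multiplying $L_j-\partial_{z_j}$ by a cutoff of small support that equals $1$ near $x_0$. The coefficients of $L_j-\partial_{z_j}$ are then compactly supported and uniformly as small as we please. Let $V$ be a small ball about $x_0$ on which the $L_j$ are unchanged.

Let $e_j=\bar\omega_j\wedge\cdot$, so that $e_i^*e_j+e_je_i^*=\delta_{ij}$. Taking norms and adjoints with respect to Lebesgue measure, put
$$P=\sum e_j\bar L_j,\qquad P^*=\sum e_j^*\bar L_j^*,\qquad\text{where } \bar L_j^*=-L_j+\text{a function}.$$
Define
$$N(u)=\|Pu\|+\|P^*u\|+\|u\|,\qquad E(u)=N(u)+\sum_j\|\bar L_ju\|.$$
On $V$, the operators $P,P^*$ differ from $\bar\partial_b,\bar\partial_b^*$ by terms of order zero. Hence $N(u)^2\asymp Q_b(u)+\|u\|^2$ for $u\in C_0^\infty(V)$. Multiplication by a fixed cutoff is bounded for both $N$ and $E$.

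We need one standard commutator bound. Recall Peetre's inequality $\Lambda(\xi)\le2\Lambda(\xi-\theta)\Lambda(\theta)$.

**Lemma 1.** *Let $m(\xi)$ be $C^1$, with scalar or Hilbert space values. Suppose $|\nabla m|\le k$, where $k(\xi)\le(2\Lambda(\xi-\theta))^Ak(\theta)$ for some $A\ge0$ and all $\xi,\theta$. Let $b(x)$ be a smooth matrix function, constant outside a compact set, and let $X$ be a first-order differential operator with such coefficients. Then*
$$\|[m,b]g\|_s\le C\|kg\|_s\quad(s=0,1),\qquad \|[m,X]g\|\le C\|kg\|_1,$$
*with $C$ depending only on $A$, $b$ and $X$.*

*Proof.* We may assume $b$ has compact support. Up to a constant factor, the Fourier transform of $[m,b]g$ is
$$\int\hat b(\xi-\theta)\,\big(m(\xi)-m(\theta)\big)\,\hat g(\theta)\,d\theta .$$
The mean value inequality and Peetre's inequality give
$$\Lambda(\xi)^s|m(\xi)-m(\theta)|\le C\Lambda(\xi-\theta)^{A+2}\Lambda(\theta)^sk(\theta).$$
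Since $\Lambda^{A+2}\hat b\in L^1$, Young's inequality gives the first bound. The second follows from $[m,b\,\partial_j]=[m,b]\partial_j$. ∎

In particular,
$$|m|\le1\ \text{ and }\ |\nabla m|\le C\Lambda^{-1}\quad\Longrightarrow\quad\|Xmg\|\le\|Xg\|+C\|g\|.\tag{4}$$
This applies to $\Psi^\pm$ and $\Psi^0$.

## 3. The tube inequality

**Lemma 2.** *If $\mu\le q-1$ and $V$ is small enough, then for all $q$-forms $w\in C_0^\infty(V)$ and all $a>0$,*
$$\int_{d<a}|w|^2\le Ca\,\|w\|\,E(w).$$

*Proof.* Let $f_1,\dots,f_r$ be real local defining functions of $S$ with independent differentials, scaled so that $|f_\nu|\le d$ on $V$. Let
$$B_\nu=\sum_j(L_jf_\nu)\,e_j^*$$
be the pointwise adjoint of $\bar\partial_bf_\nu\wedge\cdot$.

At $x_0$ the covectors $\bar\partial_bf_\nu$ span a subspace of codimension $\mu$. Complete an orthonormal basis of this subspace by $\mu$ further covectors. A form killed by every $B_\nu(x_0)$ involves only these $\mu$ covectors, so it vanishes if its degree is $q>\mu$. By continuity, for small $V$,
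$$|w|^2\le C\sum_\nu|B_\nu w|^2\quad\text{pointwise on }V.\tag{5}$$

Fix $\nu$, drop it from the notation, and put $h=\arctan(f/a)$. The Leibniz rule gives
$$\frac{a}{a^2+f^2}\,Bw=hP^*w-P^*(hw).$$
Take the inner product with $Bw$:
$$\int\frac{a}{a^2+f^2}\,|Bw|^2=(hP^*w,Bw)-(hw,PBw).\tag{6}$$
The operator $P$ differentiates only along the $\bar L_j$, so $\|PBw\|\le CE(w)$. Since $|h|\le\pi/2$, the right side of (6) is at most $C\|w\|E(w)$. On $\{d<a\}$ we have $a/(a^2+f^2)\ge1/(2a)$. Sum over $\nu$ and use (5). ∎

## 4. From tubes to logarithms

Assume $\mu\le q-1$, and let $\rho\in C_0^\infty(\mathbb R^{2n-1})$ satisfy (2) near $x_0$. Shrink $V$ so that (2) holds near $\bar V$ and $\rho\ne0$ on $\bar V\setminus S$. Fix a neighbourhood $U\Subset V$ of $x_0$, and $\eta\in C_0^\infty(V)$ with $0\le\eta\le1$ and $\eta=1$ on $U$.

**Proposition 3.** *Fix $0<\varepsilon\le1$. For every $\delta>0$ and all $q$-forms $u\in C_0^\infty(U)$,*
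$$\|\ell u\|\le\delta\big(E(u)+\|\rho u\|_\varepsilon\big)+C_\delta\|u\|.$$

*Proof.* By (2) and compactness, for each $\kappa>0$ we have $|\rho|^{-1}\le C_\kappa e^{\kappa/d}$ on $V\setminus S$. Use this on $\{d\ge a\}$ and Lemma 2 on $\{d<a\}$. For $w\in C_0^\infty(V)$ we get
$$\|w\|^2\le Ca\|w\|E(w)+C_\kappa^2e^{2\kappa/a}\|\rho w\|^2,$$
and therefore
$$\|w\|\le Ca\,E(w)+C_\kappa e^{\kappa/a}\|\rho w\|.\tag{7}$$

Choose a real $\gamma\in C_0^\infty((-1,1))$ with $\int\gamma^2=1$, and put $\gamma_t(\xi)=\gamma(\ell(\xi)-t)$. As a function of $\xi$ with values in $L^2(\mathbb R,dt)$, this has norm $1$ and gradient $O(\Lambda^{-1})$. So (4) gives
$$\int_{\mathbb R}E(\gamma_tu)^2\,dt\le CE(u)^2.\tag{8}$$

For fixed $t\ge1$ we have $\Lambda\asymp e^t$ on the support of $\gamma_t$, and $|\nabla\gamma_t|\le Ce^{-t}$. By Lemma 1, the commutators of $\gamma_t$ with $\eta$ and with $\rho$ have $L^2$ operator norm $O(e^{-t})$. Put $G=\|\rho u\|_\varepsilon+\|u\|$. Since $u=\eta u$,
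$$\|\gamma_tu-\eta\gamma_tu\|\le Ce^{-t}\|u\|,\qquad \|\rho\gamma_tu\|\le\|\gamma_t(\rho u)\|+Ce^{-t}\|u\|\le Ce^{-\varepsilon t}G.$$
Now apply (7) with $w=\eta\gamma_tu$, $a=\delta/t$ and $\kappa=\varepsilon\delta/2$. Then $e^{\kappa/a}=e^{\varepsilon t/2}$, so
$$t\|\gamma_tu\|\le C\delta\,E(\gamma_tu)+C_\delta\,te^{-\varepsilon t/2}\,G.\tag{9}$$

Choose $t_0=t_0(\delta)\ge1$ so that $C_\delta te^{-\varepsilon t/2}$ has norm at most $\delta$ in $L^2(t_0,\infty)$. On the support of $\gamma_t$ we have $0\le\ell\le t+1$. Hence, by (8) and (9),
$$\begin{aligned}\|\ell u\|^2=\int_{\mathbb R}\|\ell\gamma_tu\|^2dt&\le(t_0+1)^2\|u\|^2+4\int_{t_0}^\infty t^2\|\gamma_tu\|^2dt\\&\le(t_0+1)^2\|u\|^2+C\delta^2\big(E(u)+G\big)^2.\end{aligned}$$
As $C$ does not depend on $\delta$, the proposition follows. ∎

## 5. Proof of Theorem A

It remains to bound $E(u)$ and $\|\rho u\|_\varepsilon$. The anticommutation relations give
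$$P^*P+PP^*=\sum_j\bar L_j^*\bar L_j+\sum_{i,j}e_je_i^*\,[\bar L_j,\bar L_i^*].\tag{10}$$

**The elliptic region.** For $P_0=\sum e_j\partial_{\bar z_j}$ the commutators in (10) vanish, so
$$\|P_0w\|^2+\|P_0^*w\|^2=\tfrac14\big\||\xi'|w\big\|^2.$$
On the support of $\Psi^0$ we have $\Lambda\le2(1+|\xi'|)$. Thus $w=\Psi^0u$ satisfies $\|w\|_1\le4(\|P_0w\|+\|P_0^*w\|+\|w\|)$. The first-order coefficients of $P-P_0$ and $P^*-P_0^*$ are uniformly small, so absorption gives $\|w\|_1\le CN(w)$. By (4),
$$\|\Psi^0u\|_1\le CN(u).\tag{11}$$

Now assume the hypotheses of (a). We may take $\varepsilon\le1$, replace $\rho$ by $\rho\zeta_0$, and choose $V$ so small that $\zeta_0=1$ on $V$. Let $u\in C_0^\infty(U)$ be a $q$-form and put
$$F=N(u)+\|\Psi^-u\|_1 .$$
By (11),
$$\|(1-\Psi^+)u\|_1\le CF.\tag{12}$$

**The multiplier hypothesis gives $\|\rho u\|_\varepsilon\le CF$.** Apply (4) with $m=\Psi^+$ to the operators $\bar\partial_b\circ\zeta_0$ and $\bar\partial_b^*\circ\zeta_0$. Since $\zeta_0u=u$, this gives $Q_b(\zeta_0\Psi^+u)\le CN(u)^2$. So (1) with $\varphi=u$ yields $\|\rho\Psi^+u\|_\varepsilon\le CN(u)$. The remaining part $\rho(1-\Psi^+)u$ is controlled by (12).

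**Pseudoconvexity gives $E(u)\le CF$.** On $V$, the commutator $[\bar L_j,\bar L_i^*]$ equals $c_{ij}T$ plus a combination of the $L_k$, the $\bar L_k$ and $1$. Apply (10) to $u$, pair with $u$, and integrate the $L_k$ terms by parts. This gives
$$\sum_j\|\bar L_ju\|^2+\operatorname{Re}(cTu,u)\le N(u)^2+C\|u\|E(u),\qquad c=\eta\sum_{i,j}c_{ij}e_je_i^*.\tag{13}$$
The matrix $c$ is nonnegative, because $\langle cv,v\rangle=\eta\sum c_{ij}\langle e_i^*v,e_j^*v\rangle$.

Let $R=(1+\tau^2)^{1/4}\Psi^+$. On the support of $\Psi^+$ we have $\tau\ge-1$ and $1+|\tau|\asymp\Lambda$. Hence
$$|\nabla R|\le C\Lambda^{-1/2},\qquad|\tau-R^2|\le C+2\Lambda(1-\Psi^+).$$
The first bound and Lemma 1 give $\|[c,R]Ru\|\le C\|u\|$. The second bound and (12) give $\|(T-R^2)u\|\le CF$. Therefore
$$\operatorname{Re}(cTu,u)=(cRu,Ru)+\operatorname{Re}\big([c,R]Ru+c(T-R^2)u,\;u\big)\ge-CF^2.$$
Now (13) yields $E(u)^2\le CF^2+CF\,E(u)$, so $E(u)\le CF$.

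**Part (a).** Inserting these two bounds in Proposition 3, we obtain, for every $\delta>0$ and all $q$-forms $u\in C_0^\infty(U)$,
$$\|\ell u\|\le\delta\big(N(u)+\|\Psi^-u\|_1\big)+C_\delta\|u\|.\tag{14}$$
Take $u=\zeta v$ with $v=\Psi^+\varphi$. Then $\Psi^-u=\zeta\Psi^-v+[\Psi^-,\zeta]v$, and the Fourier transform of $\Psi^-v$ is supported in $|\xi|\le1$. By Lemma 1, $\|\Psi^-u\|_1\le C_\zeta\|v\|$. Squaring (14) gives (a).

**Part (b).** Let $*$ be the Hodge star of the exterior algebra on the $\bar\omega_j$. It interchanges $e_j$ and $e_j^*$, up to signs depending only on the degree. Consider the antilinear isometry
$$\sum u_I\bar\omega_I\longmapsto\sum\bar u_I\,{*\bar\omega_I}.$$
It sends degree $q$ to degree $q'=n-1-q$. It interchanges $\bar\partial_b$ and $\bar\partial_b^*$, up to signs and terms of order zero. It also interchanges $\Psi^+$ and $\Psi^-$, and commutes with $\Lambda^s$ and $\ell$. Since $q'-1=n-q-2$, it turns statement (b) for $(q,\rho)$ into statement (a) for $(q',\bar\rho)$.

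**Part (c).** Fix $\zeta\in C_0^\infty(U)$ equal to $1$ near $x_0$. For $u$ supported where $\zeta=1$, write
$$u=\zeta\Psi^+u+\zeta\Psi^-u+\zeta\Psi^0u.$$
Apply (a) and (b) to the first two terms, using $N(\zeta\Psi^\pm u)\le CN(u)$ from (4). For the third, use (11) and $\ell\le\delta\Lambda+C_\delta$. This proves (3) and completes the proof of Theorem A. ∎

## 6. Supplement: hypoellipticity

Theorems 1.5–1.8 of [K02] are applications that take the estimates of Theorem A as a hypothesis. We reprove only the first, for which Lemma 1 also gives a short argument.

Kohn uses the variable-order operator with symbol $\Lambda^{s\sigma(x)}$ (compare [Mo, Ch]), followed by a regularization. We freeze that symbol at $\Lambda=e^t$. This removes both the variable-order calculus and the separate regularization, and it covers distribution solutions.

**Theorem B.** *Suppose that (3) holds for every $\delta>0$ and all $(p,q)$-forms in $C_0^\infty(U)$. Then a $(p,q)$-form $u$ on $U$ with distribution coefficients is smooth on every open set where $\Box_bu$ is smooth.*

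*Proof.* We may assume that $\Box_bu$ is smooth on $U$. Write $\Box_b=Y'Y$, where $Y=(\bar\partial_b,\bar\partial_b^*)$ and $Y'-Y^*$ has order zero.

Fix $\chi_0\in C_0^\infty(U)$. Choose further cutoffs $\sigma,\chi,\eta\in C_0^\infty(U)$ with values in $[0,1]$, each equal to $1$ near the support of the preceding one. Cut off the coefficients of $Y$ and $Y'$ away from $\operatorname{supp}\eta$. Replace $u$ by $\chi u$, and put $v=Yu$ and $\alpha=Y'v$. Then $u,v,\alpha\in H^{-r}$ for some integer $r\ge0$, and $\alpha$ is smooth near $\operatorname{supp}\sigma$.

Fix $s\ge1$ and an integer $K>r+2s$. For $t\ge1$ put
$$W=e^{st\sigma(x)},\qquad m=\big(\cosh(\ell-t)\big)^{-K},\qquad u_t=m(Wu),\qquad v_t=m(Wv).$$
Both $u_t$ and $v_t$ lie in $H^1$. Constants may now depend on $u$, $s$, $K$ and the cutoffs, but not on $t$.

Since $|\partial_\ell\log m|\le K$, Lemma 1 applies with $k=Km/\Lambda$ and $A=K+1$. By density, for $g\in H^{-r}$,
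$$\|[m,X]g\|+\|[m,b]g\|_1+\|m(bg)\|\le C\|mg\|.\tag{15}$$

*The data and the low frequencies.* Multiplication by $W$ has norm $O(t^{|j|}e^{st})$ on $H^j$ for each integer $j$. Also $m\le Ce^{-K|\ell-t|}$, so $m\le Ce^{rt}\Lambda^{-r}$ and $m\le Ce^{-Kt}\Lambda^K$. Since $W-1$ is supported in $\operatorname{supp}\sigma$,
$$\|m(W\alpha)\|\le Ce^{rt}\|\alpha\|_{-r}+Ce^{-Kt}\|(W-1)\alpha\|_K\le Ce^{rt}.$$
The part of $u_t$ with frequencies in $\{\ell\le t/2\}$ has norm at most $Ce^{(r-K)t/2}\|Wu\|_{-r}\le C$. Hence
$$\tfrac t2\|u_t\|\le\|\ell u_t\|+Ct.\tag{16}$$

*The energy.* We have $[Y,W]=st[Y,\sigma]W$, where $[Y,\sigma]$ is a matrix function, and likewise for $Y'$. So (15) gives
$$\|Yu_t-v_t\|\le Ct\|u_t\|,\qquad\|Y^*v_t\|\le Ct\|v_t\|+Ce^{rt}.$$
Consequently
$$\|v_t\|^2=(u_t,Y^*v_t)+(v_t-Yu_t,v_t)\le C\|u_t\|\big(t\|v_t\|+e^{rt}\big).$$
Thus $\|v_t\|$, and with it $\|Yu_t\|$, is at most $C(t\|u_t\|+e^{rt})$.

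*Absorption.* By density, (3) applies to $\eta u_t\in H^1$. By (15), $\|u_t-\eta u_t\|_1=\|[m,\eta]Wu\|_1\le C\|u_t\|$. Hence $\|\ell u_t\|\le\delta\|Yu_t\|+C_\delta\|u_t\|$ for every $\delta>0$. With (16), this gives
$$\tfrac t2\|u_t\|\le C\delta\big(t\|u_t\|+e^{rt}\big)+C_\delta\|u_t\|+Ct.$$
Take $\delta$ small and then $t$ large. We get $\|u_t\|\le Ce^{rt}$.

Finally, $\chi_0Wu=e^{st}\chi_0u$, so (15) gives $\|m(\chi_0u)\|\le Ce^{(r-s)t}$. The Fourier transform of $\chi_0u$ therefore has $L^2$ norm $O(e^{(r-s)t})$ on the shell $|\ell-t|\le1$. Since $r$ is fixed and $s$ is arbitrary, $\chi_0u$ is smooth. ∎
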